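# Tree-to-Tree Interpretations with Polynomial- and Exponential-Size Output

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a tree-to-tree MSO interpretation, output nodes are tuples of input nodes, and MSO formulas define their labels, ancestor order and document order. We show that these interpretations are exactly the compositions of MSO transductions with a squaring function, and likewise for first-order logic. In particular they are closed under composition, which answers a question of Bojańczyk.

We also show that inverse images of regular tree languages remain regular when output nodes are tuples of *sets* of input nodes. Finally, every tree-automatic linear order or order tree has a decidable MSO theory.

## 1 Introduction

The *polyregular functions* are the string-to-string functions obtained by composing MSO transductions with squaring, an operation that outputs one marked copy of the input for each input position. Pebble transducers and for-programs define the same class [3]. Bojańczyk, Kiefer and Lhote [5, Theorem 7] proved that it also coincides with the string-to-string MSO interpretations, where an output position is a tuple of input positions. It follows that these interpretations compose, and that they *reflect regularity*: inverse images of regular languages are regular. Substitution of formulas gives neither fact, because MSO cannot quantify over sets of tuples.

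Colcombet, Lhote and Ohlmann [7] went further and treated *set interpretations* [8], where an output position is a tuple of sets. They translated string-to-string set interpretations into a machine model which reflects regularity by a result of Dartois, Nguyễn and Peyrat [9]. This settled a conjecture of Filiot, Lhote and Reynier [12], and with it Bárány's conjecture [1] that automatic ω-words have decidable MSO theories.

For trees, even the polynomial case was left open. Bojańczyk states closure under composition of tree-to-tree MSO interpretations as an open problem [4, Section 6]. The authors of [7, Section 4] expect their method to handle tree-to-string functions, and expect tree outputs to need new insights. We prove the following.

- Tree-to-tree MSO interpretations are exactly the compositions of MSO transductions with squaring of trees, and the same holds for first-order logic (Theorem 6). This extends both parts of the main theorem of [5] and solves the problem from [4].
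- Tree-to-tree set interpretations reflect regularity (Theorem 12).
- Every tree-automatic forest order has a decidable MSO theory (Theorem 13). The branching and the order types of branches are unrestricted, so this covers all tree-automatic linear orders.

We do not extend the machine characterisation of set interpretations in [7] to trees.

The proofs share an idea that resembles quicksort. Pick an output node, the *pivot*. Cut the output at all nodes that differ from the pivot in a simple way, and recurse on the pieces. Our main technical point is that this recursion has bounded depth. If it were deep, Ramsey's theorem would arrange the pivots on the diagonal of a homogeneous grid. One coordinate of the grid would dominate the order, and changing this coordinate in an early pivot would give a node inside a later piece. But that node has already been cut out.

Dominating coordinates come from [5], although we need only an elementary version and no factorisation forests. Cutting the input in two and viewing the output as a product goes back to Delhommé [10] and is also used in [7]. For the link between regularity and bounded communication across such a cut, see [6].

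**Outline.** Sections 2 and 3 define interpretations and polyregular functions on trees, and Section 4 proves that they coincide. Section 5 treats set interpretations. The algorithm for infinite structures is in Appendix A.

## 2 Interpretations

### 2.1 Logic and interpretations

Vocabularies are finite and relational, and unary relations are called *labels*. We use first-order logic (FO), monadic second-order logic (MSO) and their standard connections with automata [17]. The *rank $r$ type* of a structure with distinguished elements is the set of formulas of quantifier rank at most $r$ that it satisfies, in the logic under consideration.

**Definition 1 (Interpretations).** An *interpretation of dimension $k$* has a finite set $C$ of *components*. It maps a structure with universe $A$ to a structure whose universe is a subset of $C\times A^k$. The output universe is given by one formula with $k$ free variables for each component. An $n$-ary output relation is given by one formula with $kn$ free variables for each $n$-tuple of components. Depending on the logic, we speak of *FO* or *MSO interpretations*.

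A *transduction* is an interpretation of dimension 1. A *set interpretation* is defined like an MSO interpretation, except that the free variables range over subsets of $A$.

For interpretations $f$ and $g$, substitution shows that $g\circ f$ is an interpretation if $g$ is first-order or $f$ is a transduction.

**Compositionality.** Suppose that a structure with unary and binary relations is partitioned into pieces, and that the relations between two elements of different pieces depend only on the two pieces and the labels of the two elements. Then replacing pieces by pieces of the same rank $r$ type preserves the rank $r$ type of the whole. This holds for FO and MSO, also with distinguished elements, because the Ehrenfeucht–Fraïssé game can be played piece by piece.

Moreover, an MSO sentence about the whole translates effectively into an MSO sentence about the set of pieces, labelled by their types and equipped with the relations that say how they are connected [16, Section 2].

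### 2.2 Tree-to-tree interpretations

A *forest order* is a labelled partial order $(T,\le)$, possibly infinite, in which every set ${\downarrow}a=\{b: b\le a\}$ is a chain. If $b\le a$, then $b$ is an *ancestor* of $a$ and $a$ is a *descendant* of $b$. The word *tree* means a finite nonempty rooted tree with ordered siblings, labelled by a finite alphabet.

**Definition 2 (Tree-to-tree interpretations).** The *ordered model* of a tree consists of its nodes, with the labels, the ancestor order and the document order (preorder). A function on trees is a *tree-to-tree* FO, MSO or set interpretation if an interpretation of that kind computes it on ordered models.

**Example 3.** Replace each node $v$ by a path that lists the ancestors of $v$, from $v$ up to the root. The output nodes are the pairs $(v,u)$ with $u\le v$. We have $(v,u)\le(v',u')$ if $v<v'$, or if $v=v'$ and $u\ge u'$. On strings, viewed as trees with one branch, this is the running example of [5].

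The ancestor order cannot be replaced by the child relation in the output. Closure under composition and reflection of regularity would then fail even for strings [5, Theorem 4 and its proof].

**The binary view.** The *binary view* of a tree has the same nodes, but the children of a node are its former first child and its former next sibling. An extra label marks the first children. We regard it as a forest order. Thus $a\le b$ holds in the binary view if, in the original tree, $b$ is a descendant of $a$ or of a later sibling of $a$. The ordered model and the binary view are FO definable in each other, so we may use either one.

## 3 Polyregular functions

The *square* of a tree $t$ is obtained by attaching to every node $v$, as a new first child, a copy of $t$ in which $v$ is marked. The copies use a disjoint copy of the alphabet.

**Definition 4.** A tree-to-tree function is *polyregular* if it is a composition of squaring functions and tree-to-tree MSO transductions. It is *first-order polyregular* if FO transductions suffice.

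The following tree $t^{[m]}$ plays the role of $m$ nested for-loops. Its nodes are the sequences $(v_1,\dots,v_j)$ of nodes of $t$ with $1\le j\le m$. For each sequence $\bar v$ of length less than $m$, the nodes $(\bar v,v)$ form a copy of $t$. If $\bar v$ is nonempty, this copy is attached to $\bar v$ as its first child. The label of $(v_1,\dots,v_j)$ consists of $j$, the label of $v_j$, and the set $\{i<j: v_i=v_j\}$.

**Lemma 5.** *The function $t\mapsto t^{[m]}$ is first-order polyregular.*

*Proof.* For $m=1$ it is a relabelling. To obtain $t^{[m+1]}$, square $t^{[m]}$ and delete the copies attached to nodes of length less than $m$. In each remaining copy, keep only the nodes that share an ancestor of length $m$ with the marked node. Then relabel. ∎

**Evaluating formulas.** Given a node $(v_1,\dots,v_j)$ of $t^{[m]}$, first-order logic can find its prefix of length $i$, which is its greatest ancestor of that length. It can also define the copy of $t$ that contains this prefix, and in this copy $v_1,\dots,v_{i-1}$ are marked. By relativising to the copy, we can evaluate any formula about $(t,v_1,\dots,v_i)$ without changing the logic. Given a second node that begins with $(v_1,\dots,v_{i-1},v_i')$, we can also evaluate formulas about $(t,v_1,\dots,v_i,v_i')$.

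## 4 Equivalence

**Theorem 6.** *The following hold, with effective translations.*

1. *A tree-to-tree function is an MSO interpretation if and only if it is polyregular.*
2. *A tree-to-tree function is an FO interpretation if and only if it is first-order polyregular.*

**Corollary 7.** *Tree-to-tree MSO interpretations are closed under composition.*

For the right-to-left implications, it suffices that interpretations are closed under precomposition with transductions and with squaring. Squaring is an FO interpretation, so substitution covers everything except the translation of an MSO formula about the square of $t$ into one about $t$. For this, take a bottom-up automaton for the formula, with the free element variables marked in its input. Its state on the copy attached to $v$ is an MSO property of $t$, $v$ and the free variables. The rest of its run is a colouring of $t$, which MSO can guess.

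The left-to-right implications follow from Lemma 5 and the next lemma.

**Lemma 8.** *For every tree-to-tree FO or MSO interpretation $f$, one can compute a number $n$ and a transduction $h$ in the same logic such that $f(t)=h(t^{[n]})$ for all $t$.*

On inputs where its formulas do not define a tree, which is a definable condition, we let $h$ output a fixed tree.

If $t$ is a string, nested for-loops can list the labels of $t^{[n]}$ in document order, and $t^{[n]}$ is FO definable in this list. So for strings, Lemma 8 says that $f$ is a for-program followed by a transduction, which recovers the hard direction of [5, Theorem 7].

We prove Lemma 8 for both logics at once. In the rest of this section, "type" and "definable" refer to the logic of $f$, and both $t$ and $T=f(t)$ are taken in their binary views.

### 4.1 The Domination Lemma

Write $[n]=\{1,\dots,n\}$. Two tuples $\mathbf i,\mathbf j\in[n]^s$ are *apart* if they differ in every coordinate. Their *pattern* is then $\{g: i_g<j_g\}$. The next lemma is a small relative of the Domination Lemma of [5]. Its proof is the usual argument for Arrow's theorem.

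**Lemma 9 (Domination Lemma).** *Let $n\ge3$, and let $\preceq$ be a linear preorder on $[n]^s$ with $(1,\dots,1)\prec(2,\dots,2)$. Suppose that for tuples that are apart, the truth of $\mathbf i\preceq\mathbf j$ depends only on their pattern. Then there is a coordinate $g$ such that $\mathbf i\prec\mathbf j$ whenever $\mathbf i,\mathbf j$ are apart and $i_g<j_g$.*

*Proof.* Let $\mathcal J$ be the family of patterns for which $\preceq$ holds. It contains $[s]$ but not $\emptyset$. Given $J,J'\in\mathcal J$, let $(i_g,j_g,l_g)$ be

$$(1,2,3)\text{ on }J\cap J',\quad (2,3,1)\text{ on }J\setminus J',\quad (3,1,2)\text{ on }J'\setminus J,\quad (3,2,1)\text{ elsewhere.}$$

The patterns of $(\mathbf i,\mathbf j)$, $(\mathbf j,\mathbf l)$ and $(\mathbf i,\mathbf l)$ are $J$, $J'$ and $J\cap J'$. By transitivity, $\mathcal J$ is closed under intersection, so some $g$ belongs to all its members. If $i_g<j_g$, then the pattern of $(\mathbf j,\mathbf i)$ omits $g$, and hence $\mathbf j\not\preceq\mathbf i$. ∎

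### 4.2 The Pivot Lemma

For nodes $u<v$, the *context* $t[u,v)$ consists of the descendants of $u$ that are not descendants of $v$. Its *root* is $u$ and its *hole* is $v$. Its type is that of the induced substructure, with an extra label for the ancestors of $v$. By compositionality, the type of $t[u,w)$ is determined by the types of $t[u,v)$ and $t[v,w)$, also in the presence of distinguished nodes. We write this operation as a product.

A *strip* is a sequence of contexts $t[u_0,u_1),\dots,t[u_{n-1},u_n)$, listed in this order or in reverse. A sequence $b_1,\dots,b_n$ of $k$-tuples of nodes is *aligned* if the coordinates can be partitioned into constant coordinates and groups $G_1,\dots,G_s$, with a strip $B_{g,1},\dots,B_{g,n}$ for each group $G_g$, such that:

- the coordinates of $b_i$ from $G_g$ lie in $B_{g,i}$;
- the strips are pairwise disjoint and avoid the values of the constant coordinates.

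A subsequence of an aligned sequence is aligned, because consecutive contexts can be merged.

**Lemma 10.** *Given $k$ and $n$, one can compute $N$ such that every sequence of $N$ many $k$-tuples of nodes in a binary tree has an aligned subsequence of length $n$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. The words "many" and "long" refer to numbers that tend to infinity with $N$, at a computable rate independent of the tree. Suppose that the first $k-1$ coordinates are aligned, and let $z_i$ be the last coordinate of $b_i$. Either many $z_i$ lie in one strip, or many lie outside all strips.

In the first case, write $z_i\in B_{g,\phi(i)}$ and consider the integer intervals with endpoints $i$ and $\phi(i)$. Either many of them are pairwise disjoint, or many contain a common point $p$.

- If many are disjoint, keep their indices and merge contexts so that each interval lies in a context of its own. The last coordinate joins $G_g$, and we are done.
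- Otherwise, many indices satisfy $i<p\le\phi(i)$, or many satisfy $\phi(i)\le p<i$. Keep these, and shorten the strip to the indices less than $p$ or greater than $p$, respectively. The remaining $z_i$ now lie outside all strips.

So assume that all $z_i$ lie outside the strips. If one node occurs many times, we make the last coordinate constant. Otherwise we may assume that the $z_i$ are distinct. Walk from the root to a leaf, always moving to a child whose subtree contains the most $z_i$. A step takes their number from $m$ to at least $(m-1)/2$, so it strictly decreases many times. This gives a long strip with some $z_i$ in every context. By the Erdős–Szekeres theorem, after merging contexts we may assume that these indices $i$ are monotone along the strip.

It remains to separate the new strip from the rest. Mark the values of the constant coordinates. For each old strip, whose union is a context, mark its root and its hole. At most $2k$ nodes are marked, so a long run of consecutive new contexts avoids them. Each context in this run is connected and contains a node outside the old strips. If it met an old strip, it would contain the root or the hole of that strip. Hence the run is disjoint from the old strips, and it serves as the strip of a new group. ∎

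The next lemma specifies the nodes at which we cut. They are definable from the pivot and a single further input node.

**Lemma 11 (Pivot Lemma).** *One can compute a number $n$, a finite set $D$ and a definable partial function $\lambda\colon T\times D\times t\to T$ with the following property. For every input $t$ and every chain $b_1<\dots<b_n$ in $T$, there are $i<n$, $d\in D$ and $v\in t$ such that*

$$b_{i+1}\le\lambda(b_i,d,v)\le b_n .$$

*Proof.* Let $f$ have dimension $k$ and quantifier rank $r$. All types in this proof have rank $r$. An element of $D$ is a triple $(G,e,\tau)$, where $G\subseteq[k]$, $e$ is a type of contexts, and $\tau$ is a type of contexts with a distinguished $G$-indexed tuple.

To define $\lambda(b,(G,e,\tau),v)$, take the greatest $u<v$ such that $t[u,v)$ has type $e$ and $(t[u,v),\bar z)$ has type $\tau$ for some $\bar z$. Take the lexicographically least such $\bar z$ with respect to the document order, and substitute it for the $G$-coordinates of $b$. The value is undefined if there is no such $u$, or if the result is not a node of $T$.

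*A homogeneous subsequence.* Let $n$ be large. By Lemma 10, we can pass to a long aligned subsequence whose members use the same component. Colour a pair $i<j$ by the list, over all groups $g$, of the types of $B_{g,i}\cup\dots\cup B_{g,j-1}$ with the $G_g$-coordinates of $b_i$ distinguished. Apply Ramsey's theorem and merge contexts accordingly. All contexts in strip $g$ then have the same type $e_g$, with $e_ge_g=e_g$, and they have the same type $\sigma_g$ with their tuples distinguished.

Now merge the contexts in threes, keeping the middle tuple. We obtain a subsequence $c_1<\dots<c_5$, aligned by strips $B_{g,1},\dots,B_{g,5}$. Each $B_{g,i}$ has type $e_g$, and with its tuple it has type $\tau_g=e_g\sigma_ge_g$. In particular,

$$e_g\tau_g=\tau_g=\tau_ge_g. \tag{1}$$

*A dominating group.* For $\mathbf i\in[5]^s$, let $a(\mathbf i)$ take its $G_g$-coordinates from $c_{i_g}$ for every $g$, keeping the common component and the constant coordinates. By (1) and compositionality, the type of $(t,a(\mathbf i))$ does not depend on $\mathbf i$, so $a(\mathbf i)\in T$. For the same reason, if $\mathbf i,\mathbf j$ are apart, then the type of $(t,a(\mathbf i),a(\mathbf j))$ depends only on their pattern.

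Since $c_1<c_5$, it follows that $a(\mathbf i)<c_5$ for all $\mathbf i\in[4]^s$. These nodes therefore form a chain, which induces a linear preorder on $[4]^s$. Let $g$ be given by the Domination Lemma, and let $\mathbf j$ be 3 on coordinate $g$ and 1 elsewhere. Then

$$c_2<a(\mathbf j)<c_4 .$$

*One input node suffices.* Write $B_{g,3}=t[u_0,v)$, and let $d=(G_g,e_g,\tau_g)$. The node $u_0$ meets the conditions in the definition of $\lambda(c_1,d,v)$. So the node $u$ and the tuple $\bar z$ chosen there exist, and $u_0\le u<v$.

We claim that $(B_{g,3},\bar z)$ has type $\tau_g$. This is clear if $u=u_0$. Otherwise, the type $x$ of $t[u_0,u)$ satisfies $xe_g=e_g$, and so $x\tau_g=xe_g\tau_g=\tau_g$.

Thus substituting $\bar z$ for the $G_g$-coordinates of $a(\mathbf j)$ preserves the type of $(t,c_2,a(\mathbf j),c_4)$, since no other coordinate of these tuples lies in $B_{g,3}$. The result of this substitution is $\lambda(c_1,d,v)$, which therefore lies between $c_2$ and $c_4$. ∎

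### 4.3 Proof of Lemma 8

A *factor* is a subtree or a context of $T$. In formulas it is represented by its root and, if it has one, its hole.

**Splitting a factor.** Let $K$ be a factor with root $b$. Let $S_0$ consist of $b$, the parent of the hole if there is a hole, and all nodes $\lambda(b,d,v)$ that lie in $K$. Let $S(K)\subseteq K$ be the closure of $S_0$ under greatest common ancestors. The *parts* of $K$ are the singletons from $S(K)$, called *final* parts, and the connected components of $K\setminus S(K)$.

Each such component $P$ is a factor. Indeed, a node outside $P$ whose parent is in $P$ belongs to $S(K)$. If there were two such nodes, their greatest common ancestor would lie in both $P$ and $S(K)$.

Every node of $S(K)\setminus S_0$ is the greatest common ancestor of a node of $S_0$ and its successor in $S_0$ in document order. The root of every non-final part is one of the at most two children of a node of $S(K)$. So for some fixed finite set $E$, there is a partial surjection from $E\times t$ onto the parts of $K$ that is definable with parameter $K$. The *name* of a part is its least preimage, under a fixed order on $E$ and the document order on $t$.

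**The depth is bounded.** Every node $a\in T$ determines a sequence

$$T=K_1\supset K_2\supset\dots\supset K_j\supseteq\{a\},$$

in which each set is a part of the previous one and only the last is final. The roots of the factors form a chain $b_1<\dots<b_j$.

Let $n$ be as in the Pivot Lemma. If $j\ge n$, then some $\lambda(b_i,d,v)$ lies between $b_{i+1}$ and $b_n$. Both of these belong to the connected set $K_{i+1}$, so $\lambda(b_i,d,v)\in K_{i+1}\subseteq K_i$. It then belongs to $S(K_i)$, which is disjoint from $K_{i+1}$. This contradiction shows that $j<n$.

**The transduction.** Let $(e_1,v_1),\dots,(e_j,v_j)$ be the names of the parts that lead to $a$. We represent $a$ by the node $(v_1,\dots,v_j)$ of $t^{[n]}$, in the component $(e_1,\dots,e_j)$. By composing the formulas for names at most $n$ times, we can express in $(t,v_1,\dots,v_j)$ that such a pair represents a node. We can also define that node, its label and all the parts leading to it.

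To compare distinct nodes $a$ and $a'$, let $i$ be the first step at which their names differ. It leads to distinct parts $P\ni a$ and $P'\ni a'$ of one factor. Then $a\le a'$ holds if and only if:

1. the root of $P$ is an ancestor of the root of $P'$; and
2. $P$ is final, or $P$ is a context whose hole is a descendant of $a$.

The first condition is a property of $(t,v_1,\dots,v_i,v_i')$, and the second is a property of $(t,v_1,\dots,v_j)$. By Section 3, all these properties can be evaluated in $t^{[n]}$. We have defined the binary view of $f(t)$ by a transduction, and hence also its ordered model. This proves Lemma 8 and Theorem 6. ∎

## 5 Set interpretations

We now apply the pivot argument to outputs of exponential or infinite size.

**Theorem 12.** *Let $f$ be a tree-to-tree set interpretation. Every MSO formula $\varphi(\bar z)$ about the output, with free element variables, translates effectively into an equivalent MSO formula about the input and the sets that represent $\bar z$. In particular, inverse images of regular tree languages under $f$ are effectively regular.*

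In a *tree-automatic presentation* of a structure, the elements are labellings of $\{0,1\}^*$ by a finite alphabet that are blank at all but finitely many positions. The universe and the relations must be *regular*, that is, recognised by finite tree automata which read tuples of labellings synchronously. Regular relations are effectively closed under first-order definitions, and word-automatic structures are a special case [2].

**Theorem 13.** *Given a tree-automatic presentation of a forest order and an MSO formula $\varphi(\bar z)$ with free element variables, one can compute an automaton for the relation defined by $\varphi$. In particular, every tree-automatic forest order has a decidable MSO theory.*

Special cases include the infinite binary tree [15] and automatic ω-words [7]. The theorem fails for general partial orders, since the product order on $\mathbb N^2$ is automatic and defines a grid. It also fails if elements may be infinite words, since the real line then has a presentation and its MSO theory is undecidable [13, 16].

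Both theorems rest on the following result about products.

### 5.1 The Product Theorem

Let $X$ and $Y$ be nonempty, possibly infinite, structures over fixed vocabularies. Their *direct product* $X\times Y$ has the relations of $X$, including equality, on first coordinates and those of $Y$ on second coordinates. The rank $q$ FO type of a tuple in $X\times Y$ is determined by the rank $q$ FO types of its two projections [14].

An *instance* is a product with a tuple of parameters of fixed length. Its *left half* is $X$ with the first coordinates $\bar x$ of the parameters, and its *right half* is $Y$ with the second coordinates $\bar y$. In this subsection, *definable* means defined by an FO formula that may use the parameters and does not depend on the instance.

A partial function $F$ from instances to a finite set is *separable* if there is a function $\beta$ on right halves, with finite range, such that the left half and the value of $\beta$ determine $F$ wherever it is defined. The size of the range is the *width*. We use two observations.

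- The left half matters only through the partial map that it induces from values of $\beta$ to values of $F$. There are finitely many such maps. So separability is symmetric in the two halves, and $F$ extends to a total separable function.
- Definable properties are separable, and separable properties are closed under Boolean operations and first-order quantifiers. For a quantifier, use the set $\{\beta(Y,\bar y,y):y\in Y\}$.

**Theorem 14 (Product Theorem).** *Let $T$ be a definable subset of $X\times Y$, with a definable relation $\le$ and definable labels, and let $r\in\mathbb N$. On the instances where $T$ is a forest order, the rank $r$ MSO type of $T$ is separable, with a computable bound on the width.*

In the proof, we consider only such instances, and an unqualified "type" is a rank $r$ MSO type.

Write $A(z,z')={\downarrow}z\cap{\downarrow}z'$ for the set of common ancestors. For $S\subseteq T$, let $z\sim_S z'$ mean that, for all $s,s'\in S$, each of the conditions

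$$\text{(a) } A(s,s')={\downarrow}z,\qquad \text{(b) } A(s,s')\subseteq{\downarrow}z,\qquad \text{(c) } A(z,s)\subseteq{\downarrow}s'$$

has the same truth value for $z$ as for $z'$. By (a), every element of $S$ forms a class of its own.

For a tuple $\bar b$, let $\mathrm{row}(\bar b)$ be the set of nodes that share their $Y$-coordinate with a member of $\bar b$. Define $\mathrm{col}(\bar b)$ in the same way with $X$-coordinates. The *components* of a set $K\subseteq T$ are the classes of the equivalence "having a common ancestor in $K$".

Call a definable set $K\subseteq T$ *good* on a class of instances if its type is separable on that class, for every expansion by finitely many definable labels.

**Lemma 15 (Gluing Lemma).** *Let $K\subseteq T$ be definable. Partition $K$ either into its components, or according to $\sim_S$, where $S$ is $\mathrm{row}(\bar b)$ or $\mathrm{col}(\bar b)$ for some parameters $\bar b$. If the piece containing a further parameter $z\in K$ is good, then $K$ is good.*

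*Proof.* The type of a disjoint union is determined by the number of summands of each type, counted up to a computable threshold. First-order quantifiers can do this counting, which settles the case of components.

By symmetry, it remains to treat $S=\mathrm{row}(\bar b)$. Let $R$ be the set of ancestors of nodes of $S$. We first show that

$$z<z'\text{ and }z\not\sim_Sz'\quad\text{implies}\quad z\in A(s,s')\subseteq{\downarrow}z'\text{ for some }s,s'\in S. \tag{2}$$

Take $s,s'$ for which $z$ and $z'$ disagree.

- If they disagree on (a), then $A(s,s')$ is ${\downarrow}z$ or ${\downarrow}z'$.
- If they disagree on (b), then $A(s,s')$ is an initial segment of ${\downarrow}z'$ that is not contained in ${\downarrow}z$, so it contains $z$.
- If they disagree on (c), then (c) holds for $z$, and some $w\in A(z',s)$ is not an ancestor of $s'$. Hence $z<w\le s$, and (c) gives $z\le s'$. Also, $A(s,s')$ is an initial segment of ${\downarrow}s$ that omits $w$, so it is contained in ${\downarrow}w\subseteq{\downarrow}z'$.

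In the situation of (2) we have $z\in R$. Suppose further that $u\sim_Sz$ and $u'\sim_Sz'$, where $u\le s''$ for some $s''\in S$. Condition (c) for $(s'',s)$ and $(s'',s')$ gives $u\in A(s,s')$, and condition (b) then gives $u\le u'$. Consequently, for distinct pieces $P,P'$ and nodes $u\in P$, $u'\in P'$,

$$u\le u'\iff u\in R\text{ and some node of }P\text{ is an ancestor of some node of }P'. \tag{3}$$

By compositionality, the type of $K$ is therefore determined by the relation between pieces that appears in (3), together with the types of the pieces when $R$ is added as a label.

Let $\beta_0(Y,\bar y,y)$ witness separability of these types. Refine it to include the FO type of $(Y,\bar y,y)$, at a rank sufficient for membership in $K$ and for (a)–(c). The $Y$-coordinates of the nodes of $S$ are among $\bar y$. Hence, if $(x,y)\in K$ and $y'$ has the same $\beta_0$-value as $y$, then $(x,y')$ lies in the same piece as $(x,y)$.

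In each right half, choose representatives $y_1,\dots,y_M$ of the $\beta_0$-values that occur. Every piece then contains a node $(x,y_j)$. Let $\beta$ consist of the list of these values and the FO type of $(Y,\bar y,y_1,\dots,y_M)$ at a sufficiently large fixed rank. The left half and $\beta$ determine which pairs $(x,j)$ represent pieces, which represent the same piece, how the pieces are related in (3), and their types. So they determine the type of $K$. ∎

Given nodes $b_1,b_2,\dots$, we define equivalences $E_0,E_1,\dots$ on $T$. The equivalence $E_0$ has one class. To obtain $E_i$ from $E_{i-1}$, let $\bar b=(b_1,\dots,b_i)$ and refine three times: intersect with $\sim_{\mathrm{row}(\bar b)}$, intersect with $\sim_{\mathrm{col}(\bar b)}$, and split every class into its components. Thus $E_i$ is definable from $b_1,\dots,b_i$, and each of these nodes forms a class of its own.

Call $b_1,\dots,b_n$ *nested* if these nodes are distinct and, for each $i<n$, the nodes $b_{i+1},\dots,b_n$ lie in one $E_i$-class.

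**Lemma 16.** *There is a computable bound on the length of nested sequences, independent of the instance.*

*Proof.* Let $q$ be a quantifier rank sufficient for membership in $T$ and for $A(z,z')\subseteq A(z,z'')$. By Ramsey's theorem, a sufficiently long nested sequence has a subsequence $c_0,\dots,c_7$, with $c_i=(x_i,y_i)$, in which all increasing triples of the $x_i$ have the same rank $q$ FO type, and likewise for the $y_i$. In particular, every pair $(x_i,y_j)$ belongs to $T$. Let $c_1=b_m$, so that $c_2,\dots,c_7$ are $E_m$-equivalent.

Fix $e\in\{c_0,c_7\}$. We claim that $A(e,c_1)=A(e,c_2)$. The sets $A(e,z)$ are initial segments of the chain ${\downarrow}e$. So comparing the sets $A(e,(x_i,y_j))$ by inclusion gives a linear preorder on $[6]^2$, which depends only on the pattern for tuples that are apart. If the claim fails, the Domination Lemma applies to this preorder or to its reverse.

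By symmetry, assume that the first coordinate dominates. Then the sets $A(e,z)$ are strictly monotone as $z$ runs through

$$c_2,\quad s=(x_3,y_1),\quad c_4,\quad s'=(x_5,y_1),\quad c_6 .$$

Since $A(e,s)\ne A(e,s')$, the set $A(s,s')$ is the smaller of these two. It lies strictly between $A(e,c_2)$ and $A(e,c_6)$, so condition (b) holds for exactly one of $c_2$ and $c_6$. As $s,s'\in\mathrm{row}(b_1,\dots,b_m)$, this contradicts their $E_m$-equivalence and proves the claim.

By homogeneity, the claim gives $A(c_i,c_j)=A(c_i,c_l)=A(c_j,c_l)$ for all $i<j<l$. Hence $A(c_0,c_1)=A(c_2,c_3)$. Call this set $I$. By the definition of $E_m$, the nodes $c_2,c_3$ have a common ancestor $w$ with $w\sim_Sc_2\sim_Sc_3$, where $S=\mathrm{row}(b_1,\dots,b_m)$ contains $c_0$ and $c_1$. Condition (b) gives $I\subseteq{\downarrow}w$, and so $I={\downarrow}w$. Condition (a) now gives ${\downarrow}c_2=I={\downarrow}c_3$, contradicting $c_2\neq c_3$. ∎

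*Proof of Theorem 14.* We show by downward induction on $i$ that the $E_i$-class $K$ of $b_{i+1}$ is good on the instances where $b_1,\dots,b_{i+1}$ is nested. Further parameters are allowed. For large $i$ there are no such instances, by Lemma 16.

For the induction step, let $z\in K$. If $z=b_{i+1}$, its $E_{i+1}$-class is a singleton, whose type is definable. Otherwise $b_1,\dots,b_{i+1},z$ is nested, and the induction assumption applies. So the $E_{i+1}$-class of $z$ is good. Three applications of the Gluing Lemma undo the three refinements and show that $K$ is good.

For $i=0$ we have $K=T$, and the parameter $b_1$ can be quantified away. Every step gives a computable bound on the width. ∎

### 5.2 Proof of Theorem 12

Use binary views, and encode the components of $f$ by additional set variables. Output nodes are then simply $k$-tuples of sets.

Cut an input into a subtree and the context above it. Let $X$ consist of the $k$-tuples of subsets of the context. Give it a relation for each MSO type of one or two such tuples, at the quantifier rank of $f$. Define $Y$ from the subtree in the same way. By compositionality, the output is definable in $X\times Y$, by formulas that depend neither on the input nor on the cut.

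Let $L$ be the language of inputs annotated with sets which represent output nodes $\bar z$ satisfying $\varphi$. Apply the Product Theorem, with $\bar z$ as parameters marked by labels. It partitions the annotated subtrees into a computably bounded number of classes, and subtrees in one class are interchangeable with respect to $L$. By the Myhill–Nerode theorem, $L$ is recognised by a tree automaton of computably bounded size.

To find it, list all automata of that size. As long as two inequivalent ones remain, take a tree on which they differ, decide whether it is in $L$ by evaluating $f$ and $\varphi$, and discard the automaton that is wrong. ∎

## A Proof of Theorem 13

The Product Theorem again bounds the size of the required automaton. The new difficulty is that we cannot find it by evaluating $\varphi$, because the structure is infinite. We solve this first for linear orders, and then reduce the general case to linear orders and fixed points.

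**Lemma 17 (Candidate Lemma).** *Given a tree-automatic forest order and an MSO formula $\varphi(\bar z)$, one can compute a finite list of automata, one of which recognises the relation defined by $\varphi$. Given also a membership test for the relation, one can find a correct automaton.*

*Proof.* Make the automata of the presentation deterministic and bottom-up. For a position $\pi\in\{0,1\}^*$, let $Y$ consist of the almost everywhere blank labellings of the subtree at $\pi$, and $X$ of those of the remaining positions. The relations of $Y$ record the states reached at $\pi$. The relations of $X$ record which states at $\pi$ lead to acceptance. The forest order is definable in $X\times Y$ by formulas independent of $\pi$. Now argue as in Section 5.2. ∎

Given nodes can be marked by regular labels. By the second part of the lemma, it therefore suffices to decide sentences, uniformly in the presentation.

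### A.1 Linear orders

We use the following facts from [16, Section 6]. The rank $r$ MSO types of countable labelled linear orders form a computable finite set. Concatenation, the $\omega$-power $e^\omega$ and the reversed $\omega$-power are computable operations on this set. So is the *shuffle* of a nonempty set of types: this is the type of any sum indexed by $\mathbb Q$ in which exactly these types occur, each of them densely. The proof below adapts the condensation argument of that paper.

**Lemma 18.** *MSO sentences can be decided uniformly in tree-automatic labelled linear orders with a first and a last element.*

*Proof.* For $a<b$, let $v(a,b)$ be the rank $r$ type of the interval $[a,b)$. It suffices to compute $v$. The Candidate Lemma gives a finite list of regular functions from pairs to types that contains $v$. Discard those that violate $v(a,c)=v(a,b)v(b,c)$ for some $a<b<c$. Given two distinct remaining candidates $v_1,v_2$, we show how to discard one that is not $v$.

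Let $a\approx b$ if $v_1$ and $v_2$ agree on all pairs in the closed interval between $a$ and $b$. By the identity above, this is an equivalence with convex classes. Suppose that one of $v_1,v_2$ is $v$, so that both are correct inside every class.

*Types inside a class.* The type of a definable convex subset $J$ of a class is FO definable from $v_1$. Indeed, the types of its bounded parts $[a,b)$ are given by $v_1$. If $J$ has no last element, Ramsey's theorem gives $a\in J$ and an idempotent type $e$ such that

$$\text{for every }c\in J\text{ there are }b,b'\in J\text{ with }a,c<b<b'\text{ and }v_1(a,b)=v_1(b,b')=e. \tag{4}$$

Conversely, the first-order condition (4) implies that $\{z\in J:z\ge a\}$ has type $e^\omega$. To see this, take cofinal witnesses $b_1<b_1'<b_2<b_2'<\cdots$. By Ramsey's theorem, we may assume that $v(b_i,b_j)$ has a constant value $x$ for $i<j$. From $v(a,b_i)=v(a,b_j)=e$ we get $ex=e$. From $x=e\,v(b_i',b_j)$ we get $ex=x$. Hence $x=e$. The left end of $J$ is handled symmetrically.

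*Simple pairs.* Call a pair $a<b$ with $a\not\approx b$ *simple* if the classes strictly between $a$ and $b$ are either absent, or form a dense order without endpoints in which every occurring type of a class occurs densely. Simplicity is FO definable from $v_1,v_2$. For a simple pair, $[a,b)$ consists of a final segment of a class, possibly a shuffle, and a possibly empty initial segment of a class. So on simple pairs, $v$ equals a function $v_*$ that is FO definable from $v_1,v_2$.

The candidates disagree on some simple pair. Indeed, there are at least two classes, and whenever $a<b$ are inequivalent, the candidates disagree on a pair of inequivalent elements of $[a,b]$. If two classes are adjacent, take $a,b$ in them. Otherwise the classes are densely ordered, and we take $a,b$ so that the set of types of classes strictly between them is minimal. In both cases, every pair of inequivalent elements of $[a,b]$ is simple.

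Now decide the FO sentence "$v_1$ equals $v_*$ on all simple pairs". It is true if $v_1=v$ and false if $v_2=v$. Discard $v_2$ if it is true, and $v_1$ otherwise. This never discards $v$. ∎

### A.2 Decomposing a forest order into lines

A *leaf* is a maximal node, and a *child* is an immediate successor. A forest order is *normal* if:

- it has a least node, the root;
- every node is an ancestor of a leaf;
- any incomparable nodes $z,b$ have a greatest common ancestor, and one of its children is an ancestor of $z$.

**Lemma 19.** *Every nonempty tree-automatic forest order $T$ is, effectively, isomorphic to the substructure marked by a label in a normal tree-automatic forest order.*

*Proof.* Order by reverse inclusion the family that consists of $T$ and, for $a,b\in T$, the sets

$$B(a,b)=\{y: A(a,y)\supseteq A(a,b)\},\qquad B^\circ(a,b)=\{a\}\cup\{y:A(a,y)\supsetneq A(a,b)\}.$$

Every member that contains a node $z$ has the form $\{y:A(z,y)\supseteq I\}$ or $\{z\}\cup\{y:A(z,y)\supsetneq I\}$, for an initial segment $I$ of ${\downarrow}z$. These sets form a chain, so the family is a forest order. Its root is $T$, and its leaves are the singletons $B^\circ(a,a)$. For $a\ne b$, the smallest member containing $a$ and $b$ is $B(a,b)$, and the largest member containing $a$ but not $b$ is $B^\circ(a,b)$. This gives normality.

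The map $a\mapsto B(a,a)$ embeds $T$. We mark its image and copy the labels there. The resulting structure is a definable quotient of an FO interpretation of $T$, and tree-automatic structures are effectively closed under such quotients [8]. ∎

From now on, $T$ is countable and normal. A *line* is a chain $[a,b]$, where $b$ is a leaf. Its *start* is $a$. Its *exits* are the children of its nodes that are not on the line. By normality, every descendant of $a$ is either on the line or a descendant of exactly one exit. The *comb* of a line is the substructure formed by the line and its exits, where the exits lose their labels and receive a special mark.

A *line system* chooses a line starting at the root and, recursively, a line starting at each exit. A *path* in it is an infinite sequence of starts that begins at the root, each one an exit of the previous line. The system is *exhaustive* if every node lies on a line.

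Exhaustive systems exist. Fix an enumeration of $T$ of length at most $\omega$, and let each line pass through the first descendant of its start. If $z$ were on no line, there would be a path consisting of ancestors of $z$. Their first descendants would be infinitely many distinct nodes enumerated before $z$.

A *comb automaton* consists of a finite set $Q$ of colours, a subset $Q_0$, an MSO sentence $\delta$ and an ω-regular language $W\subseteq Q^\omega$. A *run* on a line system is a colouring of the starts such that:

- the root has a colour in $Q_0$;
- every comb, with the colours of its start and exits, satisfies $\delta$;
- the sequence of colours on every path is in $W$.

By storing in the colours the state of a deterministic parity automaton for $W$, we may assume that $W$ is a parity condition. This means that there is a map $\Omega\colon Q\to\{0,\dots,d\}$, and the largest value seen infinitely often must be even.

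The next lemma is a variant of Walukiewicz's translation of MSO into automata [18], and is proved by his method.

**Lemma 20.** *For every MSO sentence $\varphi$, one can compute a comb automaton such that, for every $T$ and every exhaustive line system of $T$, there is a run if and only if $T\models\varphi$.*

*Proof.* We use only set variables, treat the free ones as labels, and proceed by induction. The atomic formula $Z\subseteq Z'$ is checked on each line. For the atomic formula "some node of $Z$ is an ancestor of some node of $Z'$", the run marks the finite sequence of lines leading to the second node and remembers whether the first node has been passed. The condition $W$ forbids infinite marked paths. Conjunction is a product construction, and an existential set quantifier is moved inside $\delta$.

For negation, consider the following parity game on the line system. In position $(a,q)$, Eve colours the exits of the line starting at $a$ so that $\delta$ holds with start colour $q$. Adam picks an exit, which with its colour is the next position. A player who cannot move loses. By positional determinacy [11], there is no run if and only if Adam has a positional strategy that wins from $(\text{root},q)$ for all $q\in Q_0$.

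Given such a strategy, let $H_c$ be the set of pairs $(q,q')$ such that some play following it moves from a position with colour $q$ to $(c,q')$. At the root, use $\{(q,q):q\in Q_0\}$. Then:

1. If $q$ is a second coordinate in $H_a$, every legal colouring $\kappa$ at $(a,q)$ has an exit $c$ with $(q,\kappa(c))\in H_c$.
2. On every path $c_0c_1\cdots$, every sequence $q_0q_1\cdots$ with $q_0\in Q_0$ and $(q_i,q_{i+1})\in H_{c_{i+1}}$ lies outside $W$. This uses positionality.

Conversely, sets $H_c$ with these properties give Adam a winning strategy. The first property is an MSO condition on combs and the second is ω-regular. So the sets $H_c$ serve as the colours of an automaton for the negation. ∎

### A.3 Deciding a sentence

Fix a sentence $\varphi$ and its comb automaton, with a parity condition. We have no regular exhaustive line system at hand, so we let Eve build one in a game.

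Positions are pairs $(a,q)\in T\times Q$, and the game is played in *rounds*. At the beginning of a round, Adam names a descendant $c$ of the current node. The following *step* is then repeated until the current node is no longer an ancestor of $c$:

- Eve chooses a line starting at the current node, and colours its exits so that $\delta$ holds with the current colour at the start.
- Adam picks an exit, which with its colour is the new position.

A player who cannot move loses, and Eve loses if a round never ends. All other plays are decided by the parity condition.

**Claim 21.** *Eve wins from $(\text{root},q)$ for some $q\in Q_0$ if and only if $T\models\varphi$.*

*Proof.* If $T\models\varphi$, Eve follows an exhaustive line system and a run on it. Every round ends, because the named node lies on one of the lines.

Conversely, fix a winning strategy for Eve, and let Adam always name the first descendant of the current node in the enumeration. Following all his choices of exits yields a line system with a run. If some $z$ were on no line, there would be an infinite play that stays among the ancestors of $z$. It would have infinitely many rounds, whose named nodes are distinct and enumerated before $z$. So the system is exhaustive, and Lemma 20 applies. ∎

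**The winning region as a fixed point.** Let $Z=(Z_q)_{q\in Q}$ be a family of sets of nodes. Define $\mathrm{Step}_q(Z)$ to be the set of nodes $a$ such that Eve has a move at $(a,q)$ in which, for every colour $p$, all exits coloured $p$ belong to $Z_p$.

For families $Z^0,\dots,Z^d$ and a node $c$, take the least solution $U^0,\dots,U^d$ of

$$U^i_q=\mathrm{Step}_q(V^i),\qquad V^i_p=(U^j_p\cap{\downarrow}c)\cup(Z^j_p\setminus{\downarrow}c),\quad\text{where }j=\max(i,\Omega(p)).$$

The index $i$ records the largest priority entered so far in the round. Let $\mathrm{Round}_q(Z^0,\dots,Z^d)$ be the set of nodes $a$ that belong to $U^0_q$ for every choice of $c\ge a$. These are the nodes such that, in a round beginning at $(a,q)$, Eve can force one of two outcomes: Adam cannot move, or the round ends in a position $(a',p)$ with $a'\in Z^j_p$, where $j$ is the largest priority entered.

Regard each round as a single move with that priority. By the fixed-point formula for parity games [11, 18], Eve's winning region is

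$$\eta_dZ^d\cdots\eta_1Z^1\,\eta_0Z^0.\ \mathrm{Round}(Z^0,\dots,Z^d), \tag{5}$$

where $\eta_i$ is the greatest fixed point for even $i$ and the least fixed point for odd $i$.

**Evaluating the fixed point.** Call an MSO formula *computable* if its truth can be decided from a presentation of $T$, nodes for its element variables and automata for its set variables. By the Candidate Lemma, a computable formula defines an effectively regular relation once its set variables are fixed. So computable formulas are closed under Boolean operations, first-order quantifiers, and substitution of sets defined by computable formulas.

They are also closed under least and greatest fixed points of monotone operators on tuples of sets. Indeed, fix the values of all other variables and add them to $T$ as labels. The fixed point is MSO definable, so the Candidate Lemma gives a finite list of tuples of regular sets that contains it. We can test which members of the list are fixed points, and take the least or the greatest of these.

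Finally, $\mathrm{Step}$ is computable. For a given line $[a,b]$, the existence of a suitable colouring is an MSO sentence about its comb, with the exits labelled by $Z$. Partition the comb into pieces, each consisting of a node of the line and the exits that are its children. By compositionality, the sentence translates into one about the line, labelled by the types of the pieces. The type of a piece is determined by the labels of its node on the line and by the number of exits with each set of labels, up to a threshold. This labelling is FO definable and hence regular, so Lemma 18 decides the sentence. The choice of $b$ is a first-order quantifier.

It follows that (5) is computable, and Claim 21 decides whether $T\models\varphi$. For a forest order that is not normal, apply Lemma 19 and relativise $\varphi$ to the marked nodes. This completes the proof of Theorem 13. ∎
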